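\documentclass[oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SG}{\mathbb{S}}
\newcommand{\MG}{\mathcal{MG}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\bZ}{\mathbf{Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sign}{sign}

\title[The equivariant Euler characteristic of $\MG_{g,n}$ for all $n$]
{A closed formula and uniform asymptotics for the $\SG_n$-equivariant
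Euler characteristic of the moduli space of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For each $g\geq 2$ we give an explicit Laurent polynomial that determines the
$\SG_n$-equivariant Euler characteristic of the moduli space of graphs $\MG_{g,n}$
for all $n$ at once. We compute its large $g$ limit and deduce asymptotic formulas
that are uniform in $n$. They prove a conjecture of Borinsky and Vermaseren. We also
show that the multiplicity of an irreducible representation $V_\lambda$ in
$H^k(\MG_{g,n};\Q)$ is independent of $\lambda_1$ once $\lambda_1\geq g$, for all $k$.
This range is sharp for large $g$. The stable cohomology grows super-exponentially
with $g$, whereas its Euler characteristic grows at most exponentially.
\end{abstract}
\maketitle

\section{Introduction}

By a \emph{graph} we mean a finite CW complex of dimension at most one. The
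\emph{rank} of a connected graph is its first Betti number. For $g\geq2$ and
$n\geq0$, the \emph{moduli space of graphs} $\MG_{g,n}$ parametrizes connected metric
graphs of rank $g$ and volume one with $n$ labeled legs. It goes back to Culler and
Vogtmann \cite{CV}. Its rational cohomology is that of a group $\Gamma_{g,n}$ which
fits into an extension
\begin{equation}\label{eq:ext}
1\to F_g^n\to\Gamma_{g,n}\to\Out(F_g)\to1 ,
\end{equation}
and $\Gamma_{g,1}=\Aut(F_g)$. Relabeling the legs gives an action of $\SG_n$ that
permutes the factors of $F_g^n$ and is trivial on $\Out(F_g)$ \cite{CHKV}.

We put $\HH=H^1(F_g;\Q)$ and use the two coefficient systems $\Q_+=\Q$ and
$\Q_-=\bigwedge^g\HH$. For a partition $\lambda\vdash n$, let $V_\lambda$ be the
irreducible $\SG_n$-representation, $s_\lambda$ the Schur function, $W_\lambda$ the
Schur functor and $\lambda'$ the transposed partition. The power sums are denoted by
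$p_k$. The \emph{$\SG_n$-equivariant Euler characteristic} is
\[
e^\pm_{\SG_n}(\MG_{g,n})=\sum_{\lambda\vdash n}m^\pm_{g,\lambda}\,s_\lambda,\qquad
m^\pm_{g,\lambda}=\sum_k(-1)^k\dim\Hom_{\SG_n}\!\big(V_\lambda,H^k(\MG_{g,n};\Q_\pm)\big).
\]
It specializes to the classical Euler characteristic
$e^\pm(\MG_{g,n})=\sum_\lambda m^\pm_{g,\lambda}\dim V_\lambda$ and to that of the
invariant part, $e^\pm(\MG_{g,n}^{\SG_n})=m^\pm_{g,(n)}$.

Let $\chi_g$ be the virtual Euler characteristic of $\Out(F_g)$, so that
$\chi(\Gamma_{g,n})=(1-g)^n\chi_g$. Borinsky and Vogtmann proved
\cite[Theorem~A]{BV1} that
\begin{equation}\label{eq:BV}
\chi_g<0\ \text{ for all }g\geq2,\qquad
\chi_g\sim-\frac{\Gamma(g-\frac32)}{\sqrt{2\pi}\,\log^2g}\ \text{ for }g\to\infty,
\end{equation}
and later that $e^\pm(\MG_{g,0})\sim\ee^{\mp1/4}\chi_g$ \cite{BV2}. Borinsky and
Vermaseren \cite[Theorem~2.18]{BVer} gave an algorithm that computes
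$e^\pm_{\SG_n}(\MG_{g,n})$ in any given finite range of $g$ and $n$. From their data
they conjectured the large $g$ asymptotics for fixed $n$. They also proved that the
$\SG_n$-invariant cohomology is independent of $n\geq g$. They left open what this
stable cohomology is, which maps realize the stabilization, and why the stable Euler
characteristic is so small.

Our first main result, Theorem~\ref{thm:formula}, is a closed formula that covers all
$n$ simultaneously:
\[
\sum_{n\geq0}e^\pm_{\SG_n}(\MG_{g,n})=Z_g(z_1,z_2,\ldots)\quad\text{at}\quad
z_d=(\pm1)^{d+1}\exp\Big(\sum_{j\geq1}\frac{p_{dj}}{j}\Big).
\]
Here $Z_g$ is a Laurent polynomial, which we obtain from a product of explicit
differential operators. Appendix~\ref{sec:tables} lists $Z_2$ and $Z_3$.

Formulas of this shape are known for $\mathcal M_{g,n}$ \cite{Gor} and for its top
weight cohomology \cite{CFGP}. That some such $Z_g$ exists follows from a standard
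reduction to elements of finite order, as in \cite{Br,Gor,BV2}. What is new is the
evaluation of its coefficients. Related product formulas for the associative and
commutative graph complexes are in \cite{GK,Bor}.

Our second main result is the large $g$ limit of $Z_g$ (Theorem~\ref{thm:limit}). It
implies that, uniformly in \emph{all} $n\geq0$,
\begin{equation}\label{eq:uniform}
\begin{split}
e^\pm(\MG_{g,n})={}&(1+o(1))\exp\!\big(\mp\tfrac14\ee^{-2n/g}\big)\,\chi(\Gamma_{g,n})\\
&+(1+o(1))\,(\pm1)^g\,\frac{(1-g)^{g-1}}{2^g\,(g+1)!}\,(g+1)^n
\qquad\text{for }g\to\infty .
\end{split}
\end{equation}
So the constant $\ee^{\mp1/4}$ persists for $n=o(g)$ and disappears for $n\gg g$. The
second term takes over at $n\sim\frac12g^2\log g$. Theorem~\ref{thm:asy} contains
this formula, together with uniform asymptotics for the individual multiplicities
$m^\pm_{g,\lambda}$ and for the Euler characteristic of $\Out(F_g)$ with coefficients
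in any rational representation of $\GL_g$. The case of fixed $n$ proves
\cite[Conjecture~2.20]{BVer}. We use \eqref{eq:BV} as an input, but not the
asymptotic analysis of \cite{BV2}.

In Section~\ref{sec:stable} we extend the stability theorem
\cite[Theorem~3.1]{BVer} from the trivial representation to all irreducible
representations, and we address the three questions mentioned above. For the last of
them we prove an exact formula and an exponential upper bound. We do not determine
the exact exponential growth rate of the stable Euler characteristic.

\section{The $\SG_n$-equivariant Euler characteristic of $\MG_{g,n}$}

\subsection{Periodic graphs}

From here on graphs have no legs; the legs enter only through \eqref{eq:ext}.
Automorphisms act on vertices and half-edges. A graph is \emph{admissible} if all its
vertices have degree at least $3$. A \emph{forest} in $G$ is a set of edges that
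contains no cycle. For $\alpha\in\Aut(G)$ we put
\[
\tau(G,\alpha)=\sum_{\Phi}(-1)^{|\Phi/\alpha|},\qquad \tau(G)=\tau(G,\id),
\]
where $\Phi$ runs over the $\alpha$-invariant forests and $\Phi/\alpha$ is the set of
edge orbits in $\Phi$.

\begin{definition}
A \emph{periodic graph} is a graph $G$ with an automorphism $\alpha$, no power of
which inverts an edge. The \emph{period} of a vertex or an edge is the size of its
orbit. A \emph{mirror} is a bivalent vertex whose two half-edges lie in the same
orbit. A periodic graph is \emph{reduced} if each vertex is a mirror or has degree
at least $3$. Its \emph{type} is the sequence $c=(c_1,c_2,\ldots)$ with
\[
c_d=\#\{\text{vertex orbits of period }d\}-\#\{\text{edge orbits of period }d\}.
\]
Its \emph{weight} is $\tau(G,\alpha)\,z^c/|\Aut(G,\alpha)|$, where
$z^c=\prod_dz_d^{c_d}$ and $\Aut(G,\alpha)$ is the centralizer of $\alpha$.
\end{definition}

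Sums of weights are always taken over isomorphism classes. The period of an edge is
a multiple of the periods of its endpoints. So the cells of period less than $k$ form
a subgraph $G_{<k}$.

\begin{lemma}\label{lmm:reduced}
The only connected reduced periodic graph of rank $1$ is a circle with two vertices
and a reflection. It has $\tau=1$ and $z^c=z_1^2/z_2$.

For $g\geq2$, connected reduced periodic graphs of rank $g$ correspond to connected
admissible graphs of rank $g$ with an automorphism. The correspondence preserves
$\tau$ and the centralizer. These periodic graphs have no adjacent mirrors and at
most $6g-6$ edges.
\end{lemma}
\begin{proof}
If two mirrors are adjacent, then repeated reflection shows that their component is
a circle. A cyclic group of symmetries of a circle that contains a reflection has
order two. This gives the first statement.

For $g\geq2$, subdivide each edge of an admissible graph that is inverted by a power
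of $\alpha$. The inverse operation erases the mirrors. The two halves of a subdivided
edge lie in one orbit, so $\tau$ is unchanged. A connected admissible graph of rank
$g$ has at most $3g-3$ edges.
\end{proof}

For $g\geq1$, let
\[
Z_g=\sum_c\kappa_g(c)\,z^c\ \in\ \Q[z_1^{\pm1},z_2^{\pm1},\ldots]
\]
be the total weight of the connected reduced periodic graphs of rank $g$.

\subsection{Equivariant Euler characteristics}

The cellular cochain groups of a periodic graph are permutation modules. If $G$ is
connected of rank $g$, then the action of $\alpha$ on $H^1(G;\Q)$ therefore satisfies
\begin{equation}\label{eq:lef}
\begin{gathered}
1-\Tr\alpha^k=\sum_{d\mid k}d\,c_d,\qquad
\det(1-x\alpha)=(1-x)\prod_d(1-x^d)^{-c_d},\\
\det\alpha=\prod_d(-1)^{(d+1)c_d},\qquad \sum_dd\,c_d=1-g,\qquad
\sum_dc_d=\chi(G/\alpha)=1-\dim H^1(G;\Q)^\alpha .
\end{gathered}
\end{equation}
So the type and the eigenvalues of $\alpha$ determine each other. Let
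$\alpha_c\in\GL_g(\C)$ be a diagonal matrix with these eigenvalues. For a class
function $f$ on $\GL_g(\C)$ we write
\[
\langle f\rangle_g=\sum_c\kappa_g(c)\,f(\alpha_c).
\]
A rational representation $W$ of $\GL_g(\C)=\GL(\HH\otimes\C)$ is an
$\Out(F_g)$-module, and we put $e(\Out(F_g);W)=\sum_k(-1)^k\dim H^k(\Out(F_g);W)$.
For trivial $W$, the next statement is contained in \cite[Section~2]{BV2}.

\begin{proposition}\label{prop:trace}
For $g\geq2$ we have $e(\Out(F_g);W)=\langle\Tr_W\rangle_g$. Moreover,
$\chi_g=\sum_G\tau(G)/|\Aut(G)|$, summed over the connected admissible graphs of
rank $g$.
\end{proposition}
\begin{proof}
The spine of Outer space is a contractible cube complex on which $\Out(F_g)$ acts
\cite{CV}. Its orbits of cubes are indexed by the pairs $[G,\Phi]$ of a connected
admissible graph of rank $g$ and a forest. The corresponding cube has dimension
$|\Phi|$ and stabilizer $\Aut(G,\Phi)$, which acts on the orientation by the sign of
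the permutation $\alpha_\Phi$ of $\Phi$. This gives the formula for $\chi_g$. As the
stabilizers are finite, it also gives
\[
e(\Out(F_g);W)=\sum_{[G,\Phi]}\frac{(-1)^{|\Phi|}}{|\Aut(G,\Phi)|}
\sum_{\alpha\in\Aut(G,\Phi)}\sign(\alpha_\Phi)\Tr_W(\alpha).
\]
We have $(-1)^{|\Phi|}\sign(\alpha_\Phi)=(-1)^{|\Phi/\alpha|}$. Using the
orbit-stabilizer theorem, regroup the sum by the isomorphism class of $(G,\alpha)$,
and apply Lemma~\ref{lmm:reduced}.
\end{proof}

Let $s_\lambda[1-\alpha]$ be the value of $s_\lambda$ at $p_k=1-\Tr\alpha^k$. We put
$\det^+=1$ and $\det^-=\det$.

\begin{proposition}\label{prop:alln}
For $g\geq2$,
\begin{equation}\label{eq:mult}
m^\pm_{g,\lambda}=\big\langle{\det}^\pm(\alpha)\,s_\lambda[1-\alpha]\big\rangle_g,\qquad
e^\pm(\MG_{g,n})=\big\langle{\det}^\pm(\alpha)\,(1-\Tr\alpha)^n\big\rangle_g ,
\end{equation}
and $\sum_ne^\pm_{\SG_n}(\MG_{g,n})$ is the value of $Z_g$ at
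$z_d=(\pm1)^{d+1}\exp(\sum_jp_{dj}/j)$.
\end{proposition}
\begin{proof}
We compute the Euler characteristics on the second page of the
Lyndon--Hochschild--Serre spectral sequence of \eqref{eq:ext}. By the K\"unneth
formula, the alternating trace of $(\alpha,\pi)\in\GL(\HH)\times\SG_n$ on
$H^\bullet(F_g^n;\Q)$ is a product with one factor $1-\Tr\alpha^k$ for each
$k$-cycle of $\pi$. So the $V_\lambda$-multiplicity space has virtual character
$s_\lambda[1-\alpha]$, and Proposition~\ref{prop:trace} gives \eqref{eq:mult}. By the
Cauchy identity and \eqref{eq:lef},
\[
\sum_\lambda s_\lambda[1-\alpha_c]\,s_\lambda
=\exp\Big(\sum_k\frac{p_k}{k}\sum_{d\mid k}d\,c_d\Big)
=\prod_d\exp\Big(\sum_j\frac{p_{dj}}j\Big)^{c_d}.
\]
The signs come from the formula for $\det\alpha$ in \eqref{eq:lef}.
\end{proof}

\subsection{Separating the periods}

It remains to compute $Z_g$. We will build periodic graphs one period at a time.

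For a periodic graph $(G,\alpha)$, let $Y_k$ be the following graph. Its edges are
the edge orbits of period $k$. Its vertices are the vertex orbits of period $k$ and a
base vertex $*$, which replaces all endpoints of smaller period.

\begin{lemma}\label{lmm:factor}
We have $\tau(G,\alpha)=\prod_k\tau(Y_k)$. In particular, subdividing an orbit of
edges changes the sign of $\tau(G,\alpha)$, and $\tau(G,\alpha)=0$ if some $G_{<k}$
has a univalent vertex.
\end{lemma}
\begin{proof}
An invariant set of edges $\Phi$ is the same as a sequence of sets of edges
$\Phi_k\subset Y_k$. We claim that $\Phi$ is a forest if and only if all $\Phi_k$
are forests.

Suppose that $\Phi_k$ contains a cycle of length $m$. Its preimage in $G$ has $km$
edges. It has $km$ vertices if the cycle avoids $*$, and at most
$k(m-1)+\frac k2+\frac k2$ vertices otherwise. So $\Phi$ contains a cycle.

Conversely, let all $\Phi_k$ be forests, and let $k$ be maximal with
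$\Phi_k\neq\emptyset$. Then $\Phi_k$ has a univalent vertex other than $*$. Its
lifts are univalent in $\Phi$, so the edges at these lifts lie on no cycle of $\Phi$.
Remove them and use induction. This proves the claim and the product formula.

Subdividing an edge of a graph changes the sign of $\tau$. Indeed, a forest that
avoids the edge is replaced by three forests with relative signs $1,-1,-1$, and a
forest that contains it gains an edge. Finally, a univalent vertex of $G_{<k}$ of
period $d$ lies on an edge of period $d$, so it gives a univalent vertex of $Y_d$.
Adding and removing the edge at this vertex shows that $\tau(Y_d)=0$.
\end{proof}

Let $\bZ$ be the total weight of all reduced periodic graphs, which may be
disconnected or empty. Let $\bZ_k$ be the part in which all periods are at most $k$,
so that $\bZ_0=1$. These are formal sums of Laurent monomials with well-defined
coefficients. Indeed, the number $\sum_dd\,c_d$ leaves finitely many possibilities for
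the components of rank at least $2$. An orbit of $m$ circles contributes the monomial
$z_m^2/z_{2m}$, and these monomials are multiplicatively independent. For the same
reason, each coefficient of $\log\bZ$ is a finite sum.

Fix $k$. An \emph{$h$-marked} periodic graph is equipped with a sequence of $h$
vertices, not necessarily distinct, whose periods are proper divisors of $k$.
Automorphisms must fix these vertices. We call it \emph{reduced} if it has no
univalent vertex, and if each vertex outside the orbits of the marked vertices is a
mirror or has degree at least $3$. Define
\begin{equation}\label{eq:A}
A_k=\sum_{d\mid k,\ d<k}\Big(d\,z_d\frac{\partial}{\partial z_d}+z_d+\frac d2\Big).
\end{equation}

\begin{lemma}\label{lmm:marks}
The total weight of the reduced $h$-marked periodic graphs with all periods less than
$k$ is $A_k^h\,\bZ_{k-1}$.
\end{lemma}
\begin{proof}
We use induction on $h$. Let $v$ be the last marked vertex and $d$ its period, and
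forget the last mark. There are four cases.

(1) The result is reduced. Such graphs arise by choosing a vertex of period $d$ in a
reduced $(h-1)$-marked graph.

In the other cases the orbit of $v$ carries no other mark, and $v$ is either isolated
or bivalent and not a mirror. The edges at $v$, if any, have period $d$.

(2) The vertex $v$ is bivalent and its two edges lie in different orbits. Erasing the
orbit of $v$ gives a reduced $(h-1)$-marked graph with a chosen edge of period $d$,
and subdivision is the inverse operation. The type is unchanged and $\tau$ changes
sign. So (1) and (2) together multiply the weight of an $(h-1)$-marked graph by its
number of vertices minus its number of edges of period $d$. This factor is $d\,c_d$,
which accounts for $d\,z_d\,\partial/\partial z_d$.

(3) The vertex $v$ is isolated. Its orbit contributes the factor $z_d$.

(4) The vertex $v$ is bivalent and its edges lie in one orbit. Then the orbit of $v$
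spans a union of circles with $\tau=1$ and $z^c=1$. The mark identifies its vertex
set with $\Z/d$. The edge orbit has two orientations. Once one is chosen, there are
no automorphisms, and the edges are $i\to i+b$ for one of the $d$ elements
$b\in\Z/d$. This contributes the factor $d/2$.
\end{proof}

For connected graphs of negative Euler characteristic with $\alpha=\id$, only cases
(1) and (2) occur. Taking $k=2$, we get for $u\geq1$
\begin{equation}\label{eq:marked}
\sum_K\frac{\tau(K)}{|\Aut(K)|}=(-u)^h\chi_{u+1},
\end{equation}
where $K$ runs over the connected reduced $h$-marked graphs of rank $u+1$ with
$\alpha=\id$.

\subsection{Generating functions}

Define polynomials $\theta_j(a)$ for $j\geq0$ by
\begin{equation}\label{eq:theta}
\theta_j(a)=(2j-1)!!\;[x^{2j}]\;(1+x)^a
\left(\frac{x^2/2}{(1+x)\log(1+x)-x}\right)^{j+\frac12}.
\end{equation}
The first ones are $\theta_0=1$, $\theta_1=\frac{a^2}2-\frac1{24}$ and
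$\theta_2=\frac{a^4}8-\frac{a^3}3+\frac{11a^2}{48}-\frac{23}{1152}$.

A \emph{pointed graph} $Y$ is a possibly disconnected graph with a base vertex $*$,
such that all other vertices have degree at least $3$. Let $v(Y)$ be the number of
these other vertices, $\ell(Y)$ the number of edges and $h(Y)$ the degree of $*$. For
$a=0$, the following count is the one used in \cite{BV1}.

\begin{lemma}\label{lmm:theta}
We have $\theta_j(a)=\sum_Y\tau(Y)\,a^{h(Y)}/|\Aut(Y)|$, summed over the pointed
graphs with $\ell(Y)-v(Y)=j$.
\end{lemma}
\begin{proof}
Given a forest $\Phi$ in $Y$, cut all edges outside $\Phi$ in half. We count the
resulting trees with a sign $-1$ for each edge of $\Phi$, using exponential
generating functions in which $x$ marks the cut half-edges.

Let $B(x)$ count the possible continuations of a half-edge. It is either cut, or it
leads along an edge of $\Phi$ to a vertex with at least two further half-edges. So
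$B=x-(\ee^B-1-B)$, that is, $B=\log(1+x)$. The tree that contains $*$ is counted by
$\ee^{aB}=(1+x)^a$. The series $U(x)$ for each other tree satisfies $U'=\ee^B-1-B$,
so
\[
U(x)=x+\tfrac12x^2-(1+x)\log(1+x).
\]
If there are $r$ other trees and $2m$ cut half-edges, then $\ell(Y)-v(Y)=m-r$, and
there are $(2m-1)!!$ ways to glue. Hence, the sum in the statement equals
\[
\sum_{r\geq0}(2j+2r-1)!!\,[x^{2j+2r}]\,(1+x)^a\frac{U^r}{r!}
=(2j-1)!!\,[x^{2j}]\,(1+x)^a\Big(1-\frac{2U}{x^2}\Big)^{-j-\frac12}
\]
by the binomial series. This is \eqref{eq:theta}.
\end{proof}

The operator $A_k$ does not involve $z_k$. We put
\begin{equation}\label{eq:T}
T_k=\sum_{j\geq0}\Big(\frac k{z_k}\Big)^j\,\theta_j\Big(\frac{A_k}k\Big).
\end{equation}

\begin{proposition}\label{prop:step}
For all $k\geq1$, we have $\bZ_k=T_k\,\bZ_{k-1}$.
\end{proposition}
\begin{proof}
Let $(G,\alpha)$ be reduced with all periods at most $k$. By Lemma~\ref{lmm:factor},
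we may assume that $G_{<k}$ has no univalent vertex. The half-edges at a vertex of
period $k$ lie in different orbits. So such a vertex is not a mirror, it has the same
degree in $G$ and in $Y_k$, and $Y_k$ is a pointed graph.

Fix a pointed graph $Y$ with $v=v(Y)$, $\ell=\ell(Y)$ and $h=h(Y)$. Choose an
isomorphism $Y\cong Y_k$ and a lift to $G$ of each edge and each non-base vertex.
There are $|\Aut(Y)|\,k^{v+\ell}$ such choices. The graph $G$ with these choices is
equivalent to the following data:
\begin{itemize}
\item for each of the $2\ell-h$ half-edges of $Y$ not at $*$, an element of $\Z/k$,
which tells us at which translate of the lifted vertex the lifted half-edge ends;
\item the periodic graph $G_{<k}$, marked by the endpoints of the $h$ other lifted
half-edges.
\end{itemize}
This marked graph is reduced. Conversely, any such data with a reduced marked graph
give a reduced $G$. Indeed, a mark of period $d$ adds $k/d\geq2$ half-edges from a
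single orbit to each vertex in its orbit. So these vertices become mirrors or get
degree at least $3$.

By Lemmas~\ref{lmm:factor} and \ref{lmm:marks}, the graphs with $Y_k\cong Y$ thus
have total weight
\[
\frac{\tau(Y)\,k^{2\ell-h}}{|\Aut(Y)|\,k^{v+\ell}}\;z_k^{v-\ell}A_k^h\,\bZ_{k-1}
=\frac{\tau(Y)}{|\Aut(Y)|}\Big(\frac k{z_k}\Big)^{\ell-v}
\Big(\frac{A_k}k\Big)^h\bZ_{k-1}.
\]
Now sum over $Y$ using Lemma~\ref{lmm:theta}.
\end{proof}

\begin{theorem}\label{thm:formula}
With $T_k$ given by \eqref{eq:A}, \eqref{eq:theta} and \eqref{eq:T}, we have
$\bZ=\cdots T_3\,T_2\,T_1(1)$. For $g\geq2$, the Laurent polynomial $Z_g$ consists of
the terms $z^c$ with $\sum_dd\,c_d=1-g$ in
\[
\sum_{m\geq1}\frac{\mu(m)}m\,\log\bZ(z_m,z_{2m},z_{3m},\ldots),
\]
where $\mu$ is the M\"obius function. It involves only the $z_d$ with $d\leq6g-6$, and
\[
\sum_{n\geq0}e^\pm_{\SG_n}(\MG_{g,n})
=Z_g\Big|_{z_d=(\pm1)^{d+1}\exp(\sum_{j\geq1}p_{dj}/j)} .
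\]
\end{theorem}
\begin{proof}
Each coefficient of $\bZ_k$ equals that of $\bZ$ for large $k$. So the product formula
follows from Proposition~\ref{prop:step}.

A periodic graph that consists of one orbit of $m$ components is determined by one
component together with $\alpha^m$. It has the same $\tau$ as this component and $m$
times as many automorphisms, and all periods are multiplied by $m$. The exponential
formula gives
\[
\log\bZ=\sum_{m\geq1}\frac1m\sum_{g\geq1}Z_g(z_m,z_{2m},\ldots).
\]
Apply M\"obius inversion and \eqref{eq:lef}. The remaining statements follow from
Lemma~\ref{lmm:reduced} and Proposition~\ref{prop:alln}.
\end{proof}

We will need one coefficient explicitly. By \eqref{eq:lef}, the monomial
$z_1^{g+1}z_2^{-g}$ is the one with $\alpha_c=-1$. Its coefficient turns out to be
half the virtual Euler characteristic of $\Out((\Z/2)^{*(g+1)})$, which was computed
in \cite{JMM}. We give a direct proof.

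\begin{proposition}\label{prop:hyp}
For $g\geq2$, the coefficient of $z_1^{g+1}z_2^{-g}$ in $Z_g$ is
$\dfrac{(1-g)^{g-1}}{2^g\,(g+1)!}$.
\end{proposition}
\begin{proof}
If $k$ is the largest period of a reduced periodic graph, then
$c_k=v(Y_k)-\ell(Y_k)<0$. So graphs of the given type have periods $1$ and $2$ only,
and $G/\alpha$ is a tree by \eqref{eq:lef}. If $\tau\neq0$, then the fixed subgraph is
a forest without univalent vertices, so it consists of $g+1$ points.

We therefore count trees with $g+1$ \emph{fixed} vertices of arbitrary degree and any
number of \emph{free} vertices of degree at least $3$. As in the proof of
Proposition~\ref{prop:step}, we have a factor $z_1$ for each fixed vertex, $z_2/2$ for
each free vertex, $2/z_2$ for each edge and $1/2$ for each half-edge at a fixed
vertex. A forest in $Y_2$ is a set $\Phi$ of edges of the tree such that no component
of $\Phi$ contains two fixed vertices.

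Cut the edges outside $\Phi$. In the notation of the proof of Lemma~\ref{lmm:theta},
the pieces with and without a fixed vertex are counted by $z_1\sqrt{1+x}$ and
$\frac{z_2}2U(x)$. Now substitute for $x$ the series that counts everything beyond a
cut half-edge. It satisfies
\[
x=\frac2{z_2}\Big(\frac{z_1}{2\sqrt{1+x}}+\frac{z_2}2\,U'(x)\Big).
\]
With $1+x=\ee^{2y}$, this reads $y\,\ee^y=z_1/(2z_2)$. By Lagrange inversion, the trees
with a distinguished fixed vertex are counted by
\[
z_1\ee^y=z_1\sum_{g\geq0}\frac{(1-g)^{g-1}}{g!}\Big(\frac{z_1}{2z_2}\Big)^g .
\]
It remains to divide by the number $g+1$ of fixed vertices.
\end{proof}

\section{Large $g$ asymptotics of the Euler characteristics of $\MG_{g,n}$}

For a sum of Laurent monomials, let $\|\cdot\|$ be the sum of the absolute values of
the coefficients. The letter $C$ denotes absolute positive constants, which may
change from line to line.

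\subsection{Two estimates}

\begin{lemma}\label{lmm:count}
For $N\geq1$ and real $r$, we have
$\sum1/|\Aut(G,\alpha)|\leq C^N(2N)^r$, where we sum over the periodic graphs with at
most $N$ edges, no isolated vertices and $\chi(G/\alpha)\geq-r$.
\end{lemma}
\begin{proof}
Suppose that there are $v$ vertex orbits and $\ell$ edge orbits. Order both sets of
orbits, and choose a vertex or an oriented edge in each orbit. There are at least
$v!\,\ell!$ such choices, and $\Aut(G,\alpha)$ acts freely on them. The resulting
object is determined by the two sequences of periods and by the endpoints of the
chosen edges. As $G$ has at most $2N$ vertices, there are at most $2^{2N}2^N$
possibilities for the former and $(2N)^{2\ell}$ for the latter. So the sum is at most
\[
8^N\sum_{\ell-v\leq r}(2N)^{\ell-v}\,\frac{(2N)^v}{v!}\frac{(2N)^\ell}{\ell!}
\leq8^N\ee^{4N}(2N)^r.\qedhere
\]
\end{proof}

We call $c$ a \emph{tree type} if $\sum_dc_d=1$. By \eqref{eq:lef}, this means that
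$G/\alpha$ is a tree, or equivalently that $1$ is not an eigenvalue of $\alpha_c$. Let
$Z_g^{\mathrm{tree}}$ be the corresponding part of $Z_g$. A graph with at most $N$
edges has $|\tau|\leq2^N$. So Lemma~\ref{lmm:count} with $N=6g-6$ and $r=-1$ gives
\begin{equation}\label{eq:tree}
\|Z_g^{\mathrm{tree}}\|\leq C^g .
\end{equation}

Put $X_0=1$ and $X_t=-\chi_{t+1}>0$ for $t\geq1$. Define $\widehat X_u$ by
$\sum_{u\geq0}\widehat X_u\hbar^u=\exp(\sum_{t\geq1}X_t\hbar^t)$. The next lemma is a
standard estimate for factorially divergent series (cf.\ \cite{Ben}).

\begin{lemma}\label{lmm:X}
We have $X_t/X_{t-1}\sim t$. Moreover, $0\leq\widehat X_u-X_u\leq CX_{u-1}$ for
$u\geq1$, and $\widehat X_{t-s}\leq C^st^{-s}X_t$ for $1\leq s\leq t$.
\end{lemma}
\begin{proof}
The first statement follows from \eqref{eq:BV}. So does the fact that $X_t$ lies
between two positive multiples of $t!\,t^{-3/2}\log^{-2}(t+1)$ for $t\geq1$. Together
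with $\sum_{i=1}^{u-1}i!\,(u-i)!\leq C(u-1)!$, this gives
$\sum_{i=1}^{u-1}X_iX_{u-i}\leq C_0X_{u-1}$ for a constant $C_0$. By induction on $k$,
\[
[\hbar^u]\Big(\sum_{t\geq1}X_t\hbar^t\Big)^k\leq C_0^{k-1}X_{u-k+1}
\qquad\text{for }1\leq k\leq u .
\]
As $X_t$ is eventually increasing and unbounded, $X_{u-k+1}\leq CX_{u-1}$ for
$k\geq2$. Dividing by $k!$ and summing over $k\geq2$ proves the second statement. For
the third, use $\widehat X_u\leq CX_u$, $X_{i-1}\leq CX_i/i$ and
$t!/(t-s)!\geq(t/\ee)^s$.
\end{proof}

\subsection{The limit of $Z_g$}

\begin{theorem}\label{thm:limit}
\[
\lim_{g\to\infty}\left\|\frac{z_1^{g-1}Z_g}{\chi_g}
-\exp\Big(-\frac{z_1^2}{4z_2}\Big)\right\|=0 .
\]
\end{theorem}

The forest sums that define $Z_g$ involve massive cancellations. We will evaluate
them exactly on the fixed subgraph and bound them trivially on the rest.

\begin{proof}
Put $t=g-1$. Let $(G,\alpha)$ be connected and reduced of rank $g$, and suppose that
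the fixed subgraph $G_{<2}$ has no univalent vertex. By Lemma~\ref{lmm:factor}, no
other graphs contribute.

\emph{Step 1: a decomposition.} Let $K$ be the union of those components of the fixed
subgraph that have negative Euler characteristic. Write $\chi(K)=-u$ and $s=t-u$. Let
$a$ be the number of orbits of half-edges outside $K$ that end in $K$. None of these
half-edges is fixed. Remove $K$, and let each of these $a$ orbits end in a new fixed
vertex of its own, which we call a \emph{root}. The result is a reduced periodic graph
$M$. We have
\[
s=a-\chi(M),\qquad \tau(G,\alpha)=\tau(K)\,\tau(M,\alpha),\qquad
z^{c(G)}=z_1^{-u-a}z^{c(M)},
\]
where the second equation follows from Lemma~\ref{lmm:factor}. All vertices of $M$
have degree at least $2$. Hence, $a\leq s$, with equality if and only if $M$ is a
union of circles.

Let $Z_g^{s,a}$ be the total weight of the graphs with given $s$ and $a$, where
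$0\leq a\leq s\leq t$. If $s=0$, then $G=K$, so $Z_g^{0,0}=\chi_gz_1^{-t}$. Assume
from now on that $s\geq1$.

\emph{Step 2: the graph $M$ has at most $6s$ edges, and
$\chi(M/\alpha)\geq a-s/2$.} The mirrors of $M$ that are not roots are mirrors of
$G$, so they are pairwise non-adjacent. Erase them. If $\ell'$ edges and $v'$ non-root
vertices remain, then $\ell'-v'=s$ and $3v'\leq2\ell'$. So $\ell'\leq3s$, and $M$ has
at most $6s$ edges.

Let $v$ and $\ell$ be the numbers of orbits of non-fixed vertices and edges of $M$.
Let $f$ be the Euler characteristic of the fixed subgraph of $M$ without the roots.
Then $f\geq0$ by the choice of $K$, and $\chi(M/\alpha)=a+f+v-\ell$. So it suffices to
show that
\begin{equation}\label{eq:RH}
s+f\geq2(\ell-v).
\end{equation}
This is clear if $G/\alpha$ is a tree without fixed vertices. Otherwise, as $G$ is
connected, each component of $M/\alpha$ contains a fixed vertex or a cycle. We can
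then assign to each non-fixed vertex orbit an incident edge orbit, injectively. Now
$s+f$ is the sum of the periods of the $\ell$ edge orbits minus the sum of the periods
of the $v$ vertex orbits. The period of each vertex is at most that of the edge
assigned to it, and the other $\ell-v$ edge orbits have period at least $2$. This
proves \eqref{eq:RH}.

There are at most $2^{12s}$ ways to choose the roots, and
$|\tau(M,\alpha)|\leq2^{6s}$. By Lemma~\ref{lmm:count},
\begin{equation}\label{eq:M}
\sum_M\frac{|\tau(M,\alpha)|}{|\Aut(M,\alpha)|}\leq C^ss^{s/2-a},
\end{equation}
where we sum over the $M$ with given $s$ and $a$, and automorphisms preserve the set
of roots.

\emph{Step 3: the sum over $K$.} Fix $M$ and an order of its roots. The attaching
points make $K$ a reduced $a$-marked graph with $\alpha=\id$, all of whose components
have negative Euler characteristic. Conversely, any such $K$ can be glued to $M$.
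Whether the result is connected depends only on how the marks are distributed over
the components of $K$. So we may apply \eqref{eq:marked} to each component, and only
then take absolute values. The graphs $K$ with $k$ components contribute at most
\[
\frac1{k!}\sum_{u_1+\cdots+u_k=u}\ \sum_{\phi\colon\{1,\ldots,a\}\to\{1,\ldots,k\}}\
\prod_{i=1}^ku_i^{|\phi^{-1}(i)|}X_{u_i}
=\frac{u^a}{k!}\sum_{u_1+\cdots+u_k=u}\ \prod_{i=1}^kX_{u_i}
\]
in absolute value, where all $u_i\geq1$. So all $K$ together contribute at most
$u^a\widehat X_u$, and the disconnected ones at most $u^a(\widehat X_u-X_u)$. This
includes the case of empty $K$, where $u=a=0$. With \eqref{eq:M} and
Lemma~\ref{lmm:X} we obtain
\begin{equation}\label{eq:bound}
\|Z_g^{s,a}\|\leq C^ss^{s/2-a}\,t^a\,\widehat X_{t-s}
\leq C^ss^{-s/2}\,(s/t)^{s-a}\,X_t .
\end{equation}

\emph{Step 4: the limit.} By \eqref{eq:bound}, the terms with $a<s$ have total norm at
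most $t^{-1}X_t\sum_ss^2C^ss^{-s/2}=o(X_t)$. The norms $\|Z_g^{s,s}\|/X_t$ are bounded
by the summable sequence $C^ss^{-s/2}$. By dominated convergence, it suffices to find
the limit of $z_1^tZ_g^{s,s}/\chi_g$ for fixed $s$.

Disconnected $K$ contribute $O(t^sX_{t-s-1})=o(X_t)$. For connected $K$, the graph $G$
is connected if and only if each circle of $M$ contains a root. By
Lemma~\ref{lmm:reduced}, $M$ then consists of $i$ reflected circles with one root and
$l$ reflected circles with two roots, where $i+2l=s$. We have $\tau(M,\alpha)=1$,
$|\Aut(M,\alpha)|=2^i\,i!\,4^l\,l!$ and $z^{c(G)}=z_1^{-t}(z_1^2/z_2)^{i+l}$. By
\eqref{eq:marked}, the sum over $K$ is $(-u)^s\chi_{u+1}$, and
$(-u)^s\chi_{u+1}/\chi_g\to(-1)^s=(-1)^i$ by Lemma~\ref{lmm:X}. Summing over all $s$,
we get the limit
\[
\sum_{i,l\geq0}\frac{(-1)^i}{2^i\,i!\,4^l\,l!}\Big(\frac{z_1^2}{z_2}\Big)^{i+l}
=\exp\Big(\Big(-\frac12+\frac14\Big)\frac{z_1^2}{z_2}\Big).\qedhere
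\]
\end{proof}

\subsection{Uniform asymptotics}

For a weight $w\in\Z^N$ of $\GL_N(\C)$, put $\epsilon(w)=\frac1N\sum_i(-1)^{w_i}$. For
a rational representation $W$ of $\GL_N(\C)$, put
\[
\Psi^\pm(W)=\sum_w\exp\big(\mp\tfrac14\epsilon(w)\big),
\]
where we sum over the weights of $W$ with multiplicity. This number lies between
$\ee^{-1/4}\dim W$ and $\ee^{1/4}\dim W$.

\begin{theorem}\label{thm:asy}
There is a constant $\delta>0$ such that the following hold for $g\to\infty$.
\begin{enumerate}
\item Uniformly in all nonzero rational representations $W$ of $\GL_g(\C)$,
\[ e(\Out(F_g);W)\sim\chi_g\,\Psi^+(W). \]
\item Uniformly in $n\leq\delta g^3$ and in $\lambda\vdash n$ with $\lambda_1<g$,
\[ m^\pm_{g,\lambda}\sim(-1)^n\chi_g\,\Psi^\pm\big(W_{\lambda'}(\C^{g-1})\big). \]
\item Formula \eqref{eq:uniform} holds uniformly in all $n\geq0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $r_j$ be a diagonal matrix with $j$ entries $-1$ and all other entries $1$. By
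\eqref{eq:lef}, the monomial $z_1^{1-g}(z_1^2/z_2)^j$ has $\alpha_c=r_j$ for
$j\leq g$. Let $f$ be a class function with $|f(\alpha_c)|\leq D$ whenever $\alpha_c$
has the eigenvalue $1$. Then Theorem~\ref{thm:limit} gives
\begin{equation}\label{eq:master}
\big\langle{\det}^\pm\cdot f\big\rangle_g
=\chi_g\Big(\sum_{j<g}\frac{(\mp\frac14)^j}{j!}f(r_j)+o(D)\Big)
+\sum_{c\text{ tree type}}\kappa_g(c)\,{\det}^\pm(\alpha_c)\,f(\alpha_c),
\end{equation}
uniformly in $f$. By \eqref{eq:BV}, we have $|\chi_g|\geq(g/3)^g$ for large $g$.

The weights of a representation $W$ of $\GL_N(\C)$ are invariant under permuting the
coordinates. So $\Tr_W(r_j)$ is the sum over $w$ of the average of
$(-1)^{w_{i_1}+\cdots+w_{i_j}}$ over all tuples of distinct indices. The average over
all tuples is $\epsilon(w)^j$, and at most a fraction $j^2/(2N)$ of the tuples contain
a repetition. Hence, $|\Tr_W(r_j)-\sum_w\epsilon(w)^j|\leq j^2\dim W/N$ for $j\leq N$.
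For $N\in\{g-1,g\}$, it follows that
\begin{equation}\label{eq:psi}
\sum_{j<g}\frac{(\mp\frac14)^j}{j!}\Tr_W(r_j)=\Psi^\pm(W)+O(\dim W/g).
\end{equation}

(1) Take $f=\Tr_W$, which is bounded by $D=\dim W$ on all $\alpha_c$. Combine
Proposition~\ref{prop:trace} with \eqref{eq:master}, \eqref{eq:psi} and
\eqref{eq:tree}.

(2) Take $f(\alpha)=s_\lambda[1-\alpha]$ and $D=\dim W_{\lambda'}(\C^{g-1})>0$. If
$\alpha$ has the eigenvalues $1,\xi_1,\ldots,\xi_{g-1}$, then
\[
f(\alpha)=(-1)^ns_{\lambda'}(\xi_1,\ldots,\xi_{g-1}).
\]
So \eqref{eq:master} and \eqref{eq:psi} give the stated main term, and it remains to
bound the tree types. For any $\alpha$, the branching rule \cite[I.5]{Mac} gives
\begin{equation}\label{eq:branch}
s_\lambda[1-\alpha]=\sum_\nu(-1)^{|\nu|}\Tr\big(\alpha\,|\,W_{\nu'}(\C^g)\big),
\end{equation}
summed over the $\nu$ for which $\lambda/\nu$ is a horizontal strip. By Pieri's rule,
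each of these pairwise non-isomorphic representations occurs in
$W_{\lambda'}(\C^g)\otimes(\bigwedge^\bullet\C^g)^*$. So
$|f(\alpha_c)|\leq2^g\dim W_{\lambda'}(\C^g)$. By Weyl's dimension formula and the
inequality of arithmetic and geometric means,
\[
\frac{\dim W_{\lambda'}(\C^g)}{D}=\prod_{i=1}^{g-1}\frac{\lambda'_i+g-i}{g-i}
\leq\frac{\big(\frac n{g-1}+\frac g2\big)^{g-1}}{(g-1)!}\leq(6\ee\,\delta g)^{g-1}
\]
for large $g$. By \eqref{eq:tree}, the tree types contribute at most
$C^g(\delta g)^{g-1}D$, where $C$ does not depend on $\delta$. This is $o(|\chi_g|D)$
if $\delta$ is small enough.

(3) Take $f(\alpha)=(1-\Tr\alpha)^n$ and $D=(g-1)^n$. Then
$f(r_j)=(1-g)^n(1-\frac{2j}{g-1})^n$. For fixed $j$, the difference
$(1-\frac{2j}{g-1})^n-\ee^{-2jn/g}$ tends to $0$ uniformly in $n\geq0$. So the first
term of \eqref{eq:master} gives the first term of \eqref{eq:uniform}.

By Proposition~\ref{prop:hyp}, the type with $\alpha_c=-1$ gives the second term of
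\eqref{eq:uniform}. For all other tree types, the integer $1-\Tr\alpha_c$ has absolute
value at most $g$. By \eqref{eq:tree}, they contribute at most $C^gg^n$. Choose a
constant $L$ with $\ee^{L/2}>2C$. If $n\leq Lg^2$, then
\[
C^gg^n\leq(C\ee^{2L})^g(g-1)^n=o(|\chi(\Gamma_{g,n})|).
\]
If $n\geq Lg^2$, then $C^gg^n\leq(C\ee^{-L/2})^g(g+1)^n\leq2^{-g}(g+1)^n$. This is
negligible compared to the second term of \eqref{eq:uniform}, because the coefficient
in Proposition~\ref{prop:hyp} tends to infinity in absolute value.
\end{proof}

The first formula below and the case $\lambda=(n)$ of the second one make up
\cite[Conjecture~2.20]{BVer}.

\begin{corollary}
For fixed $n$ and $\lambda\vdash n$, we have for $g\to\infty$
\[
e^\pm(\MG_{g,n})\sim\ee^{\mp1/4}\chi(\Gamma_{g,n}),\qquad
m^\pm_{g,\lambda}\sim\ee^{\mp1/4}\,\frac{\dim V_\lambda}{n!}\,\chi(\Gamma_{g,n}).
\]
Moreover, uniformly in the whole range $0\leq n\leq g-1$,
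\[
e^\pm(\MG_{g,n}^{\SG_n})\sim(-1)^n\binom{g-1}n
\exp\Big(\mp\frac14\Big(1-\frac{2n}{g-1}\Big)\Big)\,\chi_g .
\]
\end{corollary}
\begin{proof}
A weight $w$ of $W_{\lambda'}(\C^{g-1})$ has at most $n$ nonzero entries. So
$\epsilon(w)\geq1-\frac{2n}{g-1}$, with equality for $\lambda=(n)$, where
$W_{\lambda'}=\bigwedge^n$. For fixed $\lambda$, we have
$\dim W_{\lambda'}(\C^{g-1})\sim g^n\dim V_\lambda/n!$. Now apply
Theorem~\ref{thm:asy}(2) and $\sum_\lambda(\dim V_\lambda)^2=n!$.
\end{proof}

\section{The large-$n$ cohomological stability of $\MG_{g,n}$}\label{sec:stable}

Theorem~\ref{thm:asy}(2) excludes the partitions with $\lambda_1\geq g$. These form
the stable range. We write $\bar\lambda=(\lambda_2,\lambda_3,\ldots)$ and
\[
M^{k,\pm}_{g,\lambda}=\Hom_{\SG_n}\big(V_\lambda,H^k(\MG_{g,n};\Q_\pm)\big).
\]

\begin{theorem}\label{thm:stab}
Let $g\geq2$ and $\lambda\vdash n$.
\begin{enumerate}
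\item We have
\[
M^{k,\pm}_{g,\lambda}\cong\bigoplus_\nu
H^{k-|\nu|}\big(\Out(F_g);\Q_\pm\otimes W_{\nu'}(\HH)\big),
\]
summed over the $\nu$ with
$\min(\lambda_1,g)\geq\nu_1\geq\lambda_2\geq\nu_2\geq\lambda_3\geq\cdots$.
\item For fixed $\bar\lambda$ and all $k$, the dimension of $M^{k,\pm}_{g,\lambda}$ is
non-decreasing in $\lambda_1$ and constant for $\lambda_1\geq g$. There is an absolute
constant $g_0$ such that, for $g\geq g_0$, the total dimension of
$M^{\bullet,\pm}_{g,\lambda}$ increases strictly with $\lambda_1$ until $\lambda_1=g$.
\item The sum of the pullbacks along the $n+1$ maps that forget a leg is an injection
\[
H^k(\MG_{g,n};\Q_\pm)^{\SG_n}\to H^k(\MG_{g,n+1};\Q_\pm)^{\SG_{n+1}}
\]
with cokernel $H^{k-n-1}(\Out(F_g);\Q_\pm\otimes\bigwedge^{n+1}\HH)$. In particular,
it is an isomorphism for $n\geq g$.
\end{enumerate}
\end{theorem}

Representation stability for $\Gamma_{g,n}$ in each fixed degree $k$ is known
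\cite{CHKV,Sai}. The range $\lambda_1\geq g$ does not depend on $k$. For
$\bar\lambda=\emptyset$ it is the range of \cite[Theorem~3.1]{BVer}.

\begin{corollary}\label{cor:small}
Let $\lambda_1\geq g\geq2$. Then
\[
m^+_{g,\lambda}=(-1)^gm^-_{g,\lambda}=(-1)^{|\bar\lambda|}\sum_{c\text{ tree type}}
\kappa_g(c)\,\Tr\big(\alpha_c\,|\,W_{\bar\lambda'}(\C^g)\big)\prod_dd^{-c_d}.
\]
In particular, the stable value of $e^+(\MG_{g,n}^{\SG_n})$ is
$Z_g^{\mathrm{tree}}(1,\frac12,\frac13,\ldots)$. Uniformly in $\lambda$, we have
\[
|m^\pm_{g,\lambda}|\leq C^g\dim W_{\bar\lambda'}(\HH),\qquad
\dim M^{\bullet,\pm}_{g,\lambda}\geq
(\ee^{-1/4}-o(1))\,2^g\,|\chi_g|\,\dim W_{\bar\lambda'}(\HH).
\]
\end{corollary}

So the stable cohomology itself is super-exponentially large. Its Euler characteristic
is small because it only sees graph automorphisms whose quotient is a tree.

\subsection{The Lyndon--Hochschild--Serre spectral sequence}

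The proofs rest on the degeneration of the spectral sequence of \eqref{eq:ext}. This
is due to Kawazumi for $n=1$ \cite[Theorem~7.1]{Kaw}, and it is shown in \cite{CHKV}
for $g=2$. The general case is a Leray--Hirsch argument with the class used for $n=1$.
We recall a construction of this class from the determinant of the Magnus
representation, which goes back to Morita (see \cite{Sat}).

\begin{lemma}\label{lmm:omega}
For $g\geq2$, there is a class $\omega\in H^1(\Aut(F_g);\HH^*)$ whose restriction to
the inner automorphisms is the identity in $H^1(F_g;\HH^*)=\Hom(\HH^*,\HH^*)$.
\end{lemma}
\begin{proof}
Let $x_1,\ldots,x_g$ be a basis of $F_g$. For $\varphi\in\Aut(F_g)$, let $J(\varphi)$
be the matrix of the Fox derivatives $\partial\varphi(x_i)/\partial x_j$, with entries
projected to the group ring of $H_1(F_g;\Z)$. The chain rule reads
$J(\varphi\psi)=\varphi(J(\psi))\,J(\varphi)$. So $\det J(\varphi)$ is a unit, and
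therefore of the form $\pm b(\varphi)$ with $b(\varphi)\in H_1(F_g;\Z)$. The chain rule
also shows that $b$ is a crossed homomorphism.

If $\varphi$ is conjugation by $x_i$, then $J(\varphi)$ is triangular up to reordering
the basis, with diagonal $(1,x_i,\ldots,x_i)$. In additive notation,
$b(\varphi)=(g-1)[x_i]$. Take $\omega=[b]/(g-1)$.
\end{proof}

Let $\omega_i$ be the pullback of $\omega$ along the map $\Gamma_{g,n}\to\Gamma_{g,1}$
that remembers only the $i$-th leg. For $I\subset\{1,\ldots,n\}$, let $\omega_I$ be the
cup product of the $\omega_i$ with $i\in I$, in increasing order. Given a class
$\xi\in H^p(\Out(F_g);\Q_\pm\otimes\HH^{\otimes I})$, we pull it back to
$\Gamma_{g,n}$, multiply by $\omega_I$ and contract the coefficients. This gives a
class $\xi\cdot\omega_I\in H^{p+|I|}(\Gamma_{g,n};\Q_\pm)$.

\begin{proposition}\label{prop:split}
Under the K\"unneth isomorphism $H^q(F_g^n;\Q)=\bigoplus_{|I|=q}\HH^{\otimes I}$, the
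maps $\xi\mapsto\xi\cdot\omega_I$ form an $\SG_n$-equivariant isomorphism
\[
\bigoplus_{p+q=k}H^p\big(\Out(F_g);\Q_\pm\otimes H^q(F_g^n;\Q)\big)
\to H^k(\Gamma_{g,n};\Q_\pm).
\]
\end{proposition}
\begin{proof}
The left-hand side is the total degree $k$ part of the second page of the spectral
sequence of \eqref{eq:ext}. By Lemma~\ref{lmm:omega}, the restriction of $\omega_I$ to
$F_g^n$, viewed as a map $\HH^{\otimes I}\to H^{|I|}(F_g^n;\Q)$, is the K\"unneth
inclusion. The spectral sequence is multiplicative. So $\xi\cdot\omega_I$ lies in
filtration $p$, and it is represented by $\pm\xi\in E_2^{p,|I|}$.

It follows that all differentials vanish and that our map induces an isomorphism on
associated graded spaces. A permutation of the legs permutes the degree one classes
$\omega_i$. This produces the same signs as in the K\"unneth isomorphism, which proves
equivariance.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
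(1) The $\SG_n$-module $H^q(F_g^n;\Q)$ is induced from the
$(\SG_q\times\SG_{n-q})$-module $\HH^{\otimes q}\otimes\sign$, on which $\SG_{n-q}$
acts trivially. By Schur--Weyl duality and Pieri's rule, its $V_\lambda$-multiplicity
space is $\bigoplus_\nu W_{\nu'}(\HH)$, summed over the $\nu\vdash q$ with
$\lambda_1\geq\nu_1\geq\lambda_2\geq\nu_2\geq\cdots$. The module $W_{\nu'}(\HH)$ is
nonzero if and only if $\nu_1\leq g$. Now apply Proposition~\ref{prop:split}.

(2) The index set in (1) grows with $\lambda_1$ and is constant for $\lambda_1\geq g$.
If $\lambda_1<g$, then raising $\lambda_1$ by one adds the summand
$\nu=(\lambda_1+1,\bar\lambda)$, whose coefficient module is nonzero. By
Theorem~\ref{thm:asy}(1), there is a $g_0$ such that every nonzero rational
representation has nonzero cohomology for $g\geq g_0$.

(3) By Proposition~\ref{prop:split}, an invariant class has a unique expression
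\[
\sum_{q=0}^n\ \sum_{|I|=q}\xi_q\cdot\omega_I,\qquad
\xi_q\in H^{k-q}\big(\Out(F_g);\Q_\pm\otimes\textstyle\bigwedge^q\HH\big).
\]
A $q$-element subset of $\{1,\ldots,n+1\}$ avoids exactly $n+1-q$ legs. So the stated
map multiplies $\xi_q$ by $n+1-q\neq0$, and it misses precisely the summand $q=n+1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:small}]
For $\lambda_1\geq g$, the sum in Theorem~\ref{thm:stab}(1) runs over all $\nu$ with
$\nu_1\leq g$ for which $\nu/\bar\lambda$ is a horizontal strip. By Pieri's rule,
\begin{equation}\label{eq:stable}
M^{k,\pm}_{g,\lambda}\cong\bigoplus_{q=0}^gH^{k-q-|\bar\lambda|}
\big(\Out(F_g);\Q_\pm\otimes\textstyle\bigwedge^q\HH\otimes W_{\bar\lambda'}(\HH)\big).
\end{equation}
Proposition~\ref{prop:trace} now gives
\[
m^\pm_{g,\lambda}=(-1)^{|\bar\lambda|}\big\langle{\det}^\pm(\alpha)\,\det(1-\alpha)\,
\Tr\big(\alpha\,|\,W_{\bar\lambda'}(\C^g)\big)\big\rangle_g .
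\]
The factor $\det(1-\alpha_c)$ vanishes unless $c$ is a tree type. For a tree type,
\eqref{eq:lef} shows that $\det(1-\alpha_c)=\prod_dd^{-c_d}$ and
$\det\alpha_c=(-1)^g$. This proves the formula. The upper bound follows from
$|\det(1-\alpha_c)|\leq2^g$ and \eqref{eq:tree}. For the lower bound, apply
Theorem~\ref{thm:asy}(1) to each summand of \eqref{eq:stable}, and use that the total
dimension of the cohomology is at least the absolute value of its Euler
characteristic.
\end{proof}

\appendix
\section{The polynomials $Z_2$ and $Z_3$}\label{sec:tables}

Theorem~\ref{thm:formula} gives
\begin{align*}
Z_2={}&-\frac1{24z_1}+\frac{z_1}{2z_2}-\frac{z_1^3}{24z_2^2}+\frac{z_1^2}{6z_3}
+\frac{z_1z_2}{4z_4}+\frac{z_2z_3}{6z_6},\\
Z_3={}&-\frac1{48z_1^2}+\frac1{48z_2}-\frac{3z_1^2}{16z_2^2}+\frac{z_1^4}{48z_2^3}
+\frac{z_1}{3z_3}+\frac{z_1^3}{6z_2z_3}+\frac{z_1^2}{8z_4}+\frac{3z_2}{8z_4}
+\frac{z_1z_3}{6z_6}.
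\end{align*}
By \eqref{eq:mult}, we have $e^+(\MG_{g,n})=\sum_c\kappa_g(c)\,c_1^n$. So, for all
$n\geq1$,
\[
e^+(\MG_{2,n})=-\frac{3^n+(-1)^n}{24}+\frac{2^n}6+\frac34,\qquad
e^+(\MG_{3,n})=\frac{4^n-(-2)^n}{48}+\frac{3^n}6-\frac{2^n}{16}+\frac12 .
\]
For $n=16$ these are $-1782690$ and $96647478$. Corollary~\ref{cor:small} gives the
stable $\SG_n$-invariant Euler characteristics $1$ for $g=2$ and $2$ for $g=3$. All
four numbers agree with the tables of \cite{BVer}.

\begin{thebibliography}{CHKV}

\bibitem[Ben]{Ben} E.~A. Bender, \emph{An asymptotic expansion for the coefficients of
some formal power series}, J. London Math. Soc. (2) \textbf{9} (1975), 451--458.

\bibitem[Bor]{Bor} M.~Borinsky, \emph{On the Euler characteristic of the commutative
graph complex and the top weight cohomology of $\mathcal M_g$}, with an appendix by
D.~Zagier, arXiv:2405.04190.

\bibitem[BVer]{BVer} M.~Borinsky and J.~Vermaseren, \emph{The $\SG_n$-equivariant Euler
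characteristic of the moduli space of graphs}, Algebr. Geom. Topol. \textbf{25} (2025),
4229--4255. Numbering as in arXiv:2306.15598.

\bibitem[BV1]{BV1} M.~Borinsky and K.~Vogtmann, \emph{The Euler characteristic of
$\Out(F_n)$}, Comment. Math. Helv. \textbf{95} (2020), 703--748.

\bibitem[BV2]{BV2} M.~Borinsky and K.~Vogtmann, \emph{The Euler characteristic of the
moduli space of graphs}, Adv. Math. \textbf{432} (2023), 109290.

\bibitem[Br]{Br} K.~S. Brown, \emph{Complete Euler characteristics and fixed-point
theory}, J. Pure Appl. Algebra \textbf{24} (1982), 103--121.

\bibitem[CFGP]{CFGP} M.~Chan, C.~Faber, S.~Galatius and S.~Payne, \emph{The
$S_n$-equivariant top weight Euler characteristic of $\mathcal M_{g,n}$}, Amer. J.
Math. \textbf{145} (2023), 1549--1585.

\bibitem[CHKV]{CHKV} J.~Conant, A.~Hatcher, M.~Kassabov and K.~Vogtmann,
\emph{Assembling homology classes in automorphism groups of free groups}, Comment.
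Math. Helv. \textbf{91} (2016), 751--806.

\bibitem[CV]{CV} M.~Culler and K.~Vogtmann, \emph{Moduli of graphs and automorphisms of
free groups}, Invent. Math. \textbf{84} (1986), 91--119.

\bibitem[GK]{GK} E.~Getzler and M.~M. Kapranov, \emph{Modular operads}, Compositio
Math. \textbf{110} (1998), 65--126.

\bibitem[Gor]{Gor} E.~Gorsky, \emph{The equivariant Euler characteristic of moduli
spaces of curves}, Adv. Math. \textbf{250} (2014), 588--595.

\bibitem[JMM]{JMM} C.~Jensen, J.~McCammond and J.~Meier, \emph{The Euler characteristic
of the Whitehead automorphism group of a free product}, Trans. Amer. Math. Soc.
\textbf{359} (2007), 2577--2595.

\bibitem[Kaw]{Kaw} N.~Kawazumi, \emph{Cohomological aspects of Magnus expansions},
arXiv:math/0505497.

\bibitem[Mac]{Mac} I.~G. Macdonald, \emph{Symmetric functions and Hall polynomials},
2nd ed., Oxford University Press, 1995.

\bibitem[Sai]{Sai} A.~Saied, \emph{On the FI-module structure of $H^i(\Gamma_{n,s})$},
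arXiv:1506.05861.

\bibitem[Sat]{Sat} T.~Satoh, \emph{A survey of the Johnson homomorphisms of the
automorphism groups of free groups and related topics}, arXiv:1204.0876.

\end{thebibliography}
\end{document}
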